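\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textsf{The equivariant volumes of the permutahedron are lattice indices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila, Schindler, and Vindas-Mel\'endez showed that a permutation with cycle lengths
$l_1,\ldots,l_m$ fixes a slice of the permutahedron $\Pi_n$ of volume
$n^{m-2}\gcd(l_1,\ldots,l_m)$. We give a short proof from the definitions: the slice tiles its
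affine span by the translations of a lattice, and this number is the index of that lattice.
\end{abstract}

\section{Introduction}

Regard each permutation $\pi$ of $[n]=\{1,\ldots,n\}$ as the point $(\pi(1),\ldots,\pi(n))$ of
$\R^n$. The convex hull of these points is the \emph{permutahedron} $\Pi_n$. Every $\sigma\in S_n$
permutes the coordinates of $\R^n$ and maps $\Pi_n$ to itself.

\begin{definition}
For $X\subseteq\R^n$, let $X^\sigma$ be the set of points of $X$ that $\sigma$ fixes, that is,
those whose coordinates are constant on each cycle of $\sigma$. We call $\Pi_n^\sigma$ the
\emph{fixed polytope} of $\sigma$.
\end{definition}

We give a new proof of the following theorem of Ardila, Schindler, and Vindas-Mel\'endez. It extends
Stanley's formula $\Vol\Pi_n=n^{n-2}$ \cite{Stanley}, and was motivated by Stapledon's equivariant
Ehrhart theory \cite{Stapledon}.

\begin{theorem}[{\cite[Theorem 1.2]{ASV}}]\label{thm:main}
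For every $\sigma\in S_n$, with cycle lengths $l_1,\ldots,l_m$, the fixed polytope has normalized
volume
\[
\Vol\Pi_n^\sigma=n^{m-2}\gcd(l_1,\ldots,l_m).
\]
\end{theorem}

The only earlier proof we know is the one in \cite{ASV}. It identifies $\Pi_n^\sigma$ with a
zonotope, cuts that zonotope into parallelotopes indexed by trees, finds their volumes using
unimodularity and minors, and adds them with a weighted form of Cayley's formula. The later work
\cite{ASuV,EKS} also proceeds through zonotopal decompositions.

Our proof needs none of these steps. It starts from the classical fact that $\Pi_n$ tiles a
hyperplane by lattice translations \cite[Chapter 21]{CS}, which we reprove in a few lines. The new
observation is that \emph{a tile containing a $\sigma$-fixed point is the translate of $\Pi_n$ by a
$\sigma$-fixed vector}. The reason is that two numbers in $[1,n]$ which differ by a multiple of $n$
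are equal. It follows that $\Pi_n^\sigma$ is itself a lattice tile, and its volume is found by
counting residues modulo $n$.

\subsection{The normalized volume}

The permutahedron lies in the hyperplane $H$ below, and $\Lambda$ is the lattice of integer vectors
parallel to $H$:
\[
H:=\Big\{x\in\R^n:\sum_i x_i=\tfrac{n(n+1)}2\Big\},\qquad
\Lambda:=\Big\{v\in\Z^n:\sum_i v_i=0\Big\}.
\]
A $\sigma$-fixed point has one free coordinate for each of the $m$ cycles. Hence $H^\sigma$ is an
affine space of dimension $m-1$, and the integer vectors parallel to it form the lattice
$\Lambda^\sigma$, of rank $m-1$. We write $\Vol$ for Lebesgue measure on $H^\sigma$, scaled so that
a parallelotope whose edges form a basis of $\Lambda^\sigma$ has volume $1$. When $m=1$, the single
point of $H^\sigma$ has volume $1$. We will see that $\Pi_n^\sigma$ has positive measure, so
$H^\sigma$ is its affine span and this is the normalization of \cite{ASV}. It does not require
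$H^\sigma$ to contain an integer point.

\subsection{Notation}

Throughout, $\sigma$ has cycles $\sigma_1,\ldots,\sigma_m$, viewed as subsets of $[n]$ of sizes
$l_1,\ldots,l_m$. We put $g:=\gcd(l_1,\ldots,l_m)$, which divides $n=l_1+\cdots+l_m$. The indicator
vector of $S\subseteq[n]$ is $e_S$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the usual
inner product and norm on $\R^n$. Our translations come from the lattice
\[
\Gamma:=\{v\in\Lambda: v_1\equiv v_2\equiv\cdots\equiv v_n \pmod n\}.
\]

\subsection{Organization}

In Section \ref{sec:tiling} we show that the $\Gamma^\sigma$-translates of $\Pi_n^\sigma$ tile
$H^\sigma$. In Section \ref{sec:volume} we compute the index of $\Gamma^\sigma$ in $\Lambda^\sigma$
and obtain Theorem \ref{thm:main}. Section \ref{sec:closing} comments on the scope of the argument
and on related work.

\section{Tilings by the fixed polytopes of the permutahedron}\label{sec:tiling}

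The next proposition says that $\Pi_n$ is a translate of the Voronoi cell of $\Gamma$, which is a
dilate of the lattice $A_{n-1}^*$. It is classical, and the last paragraph of the proof is the usual
argument for Rado's inequality description of $\Pi_n$ \cite{Rado}. We include both to keep the note
self-contained.

\begin{proposition}[{\cite[Chapter 21]{CS}}]\label{prop:voronoi}
A point $x\in H$ lies in $\Pi_n$ if and only if
\begin{equation}\label{eq:shortest}
\|x+v\|\ge\|x\|\qquad\text{for all }v\in\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
Each inequality in \eqref{eq:shortest} can be written as $2\langle x,v\rangle+\|v\|^2\ge0$, which
is affine in $x$. To prove it on $\Pi_n$, we may therefore take $x$ to be a permutation. Then the
coordinates of $x+v$ are distinct modulo $n$, so they are $n$ distinct integers. The $n$ integers
nearest to $c=\frac{n+1}2$ are $1,\ldots,n$, and therefore
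\[
0\le\sum_i(x_i+v_i-c)^2-\sum_i(x_i-c)^2=\|x+v\|^2-\|x\|^2,
\]
where the equality uses $\sum_i v_i=0$.

Conversely, let $x\in H$ satisfy \eqref{eq:shortest}. For $S\subseteq[n]$ of size $s$, the vector
$v=ne_S-se_{[n]}$ is in $\Gamma$ and has $\|v\|^2=ns(n-s)$. Thus
\[
0\le 2\langle x,v\rangle+\|v\|^2
=2n\sum_{i\in S}x_i-ns(n+1)+ns(n-s)
=2n\Big(\sum_{i\in S}x_i-(1+\cdots+s)\Big).
\]

Now take any $a\in\R^n$, and relabel the coordinates so that $a_1\ge\cdots\ge a_n$. Summation by
parts, together with $x\in H$ and the inequalities just obtained, gives
\[
\sum_{i=1}^n a_i(x_i-i)=\sum_{s=1}^{n-1}(a_s-a_{s+1})\sum_{i=1}^s(x_i-i)\ge0.
\]
So for every $a$ there is a permutation $\pi$ with $\langle a,x\rangle\ge\langle a,\pi\rangle$. No
hyperplane strictly separates $x$ from $\Pi_n$, and hence $x\in\Pi_n$.
\end{proof}

We now pass to the fixed polytopes.

\begin{theorem}\label{thm:tiling}
The translates $\Pi_n^\sigma+v$, for $v\in\Gamma^\sigma$, cover $H^\sigma$, and any two of them
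meet in a set of volume $0$.
\end{theorem}

\begin{proof}
\emph{A. The translates cover.}
Given $x\in H^\sigma$, let $y$ be a point of least norm in $x+\Gamma$; one exists because each ball
contains only finitely many points of this set. By Proposition \ref{prop:voronoi}, $y\in\Pi_n$, so
all coordinates of $y$ lie in $[1,n]$. If $i$ and $j$ are in the same cycle of $\sigma$, then
$x_i=x_j$, so $y_i-y_j$ is a multiple of $n$ by the definition of $\Gamma$. This forces $y_i=y_j$.
Hence $y\in\Pi_n^\sigma$ and $x-y\in\Gamma^\sigma$.

\medskip\noindent
\emph{B. The overlaps have volume $0$.}
After a translation, it is enough to consider the points $x$ such that $x$ and $x+v$ both lie in
$\Pi_n^\sigma$, for a given nonzero $v\in\Gamma^\sigma$. By Proposition \ref{prop:voronoi}, both
have least norm in $x+\Gamma$. So $\|x+v\|=\|x\|$, that is, $2\langle x,v\rangle=-\|v\|^2$. Since
$v$ is nonzero and parallel to $H^\sigma$, this equation defines a proper affine subspace of
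$H^\sigma$.
\end{proof}

\begin{example}\label{ex:segment}
For $\sigma=(12)(34)$, the fixed polytope $\Pi_4^\sigma$ is the segment from
$(\frac32,\frac32,\frac72,\frac72)$ to $(\frac72,\frac72,\frac32,\frac32)$. The lattice
$\Lambda^\sigma$ consists of the integer vectors $(t,t,-t,-t)$. Such a vector is in $\Gamma^\sigma$
when $t\equiv-t\pmod 4$, that is, when $t$ is even. The generator $(2,2,-2,-2)$ of $\Gamma^\sigma$
carries one endpoint of the segment to the other, so the translates lie end to end. The volume of
the segment and the index of $\Gamma^\sigma$ in $\Lambda^\sigma$ both equal $2$.
\end{example}

\section{The volume of $\Pi_n^\sigma$ as an index}\label{sec:volume}

\begin{lemma}\label{lem:index}
The index of $\Gamma^\sigma$ in $\Lambda^\sigma$ is $n^{m-2}g$.
\end{lemma}

\begin{proof}
We have $n\Lambda^\sigma\subseteq\Gamma^\sigma\subseteq\Lambda^\sigma$, and
$[\Lambda^\sigma:n\Lambda^\sigma]=n^{m-1}$ because $\Lambda^\sigma$ has rank $m-1$. Sending a vector
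to the common residue of its coordinates defines a homomorphism $\Gamma^\sigma\to\Z/n\Z$ with kernel
$n\Lambda^\sigma$.

To find the image, fix $r\in\Z$. The $\sigma$-fixed integer vectors with all coordinates congruent
to $r$ are the vectors $\sum_k(r+na_k)e_{\sigma_k}$ with $a_1,\ldots,a_m\in\Z$. The coordinates of
such a vector add up to
\[
n\,(r+l_1a_1+\cdots+l_ma_m),
\]
and this can be made $0$ exactly when $g$ divides $r$. The image therefore has $n/g$ elements, and
$[\Lambda^\sigma:\Gamma^\sigma]=n^{m-1}/(n/g)=n^{m-2}g$.
\end{proof}

\begin{mainagain}
For every $\sigma\in S_n$, with cycle lengths $l_1,\ldots,l_m$, the fixed polytope has normalized
volume
\[
\Vol\Pi_n^\sigma=n^{m-2}\gcd(l_1,\ldots,l_m).
\]
\end{mainagain}

\begin{proof}
Let $B\subseteq H^\sigma$ be a parallelotope whose edges form a basis of $\Gamma^\sigma$, so that
$\Vol B=[\Lambda^\sigma:\Gamma^\sigma]$. The $\Gamma^\sigma$-translates of $B$ tile $H^\sigma$, and
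by Theorem \ref{thm:tiling} so do those of $\Pi_n^\sigma$. Hence
\[
\Vol\Pi_n^\sigma
=\sum_{v\in\Gamma^\sigma}\Vol\big(\Pi_n^\sigma\cap(B-v)\big)
=\sum_{v\in\Gamma^\sigma}\Vol\big((\Pi_n^\sigma+v)\cap B\big)
=\Vol B,
\]
which is $n^{m-2}g$ by Lemma \ref{lem:index}.
\end{proof}

Stanley's formula was not used above. It is the case $m=n$, $g=1$.

\section{Closing remarks}\label{sec:closing}

\subsection{Slices of other lattice tilings}

Theorem \ref{thm:tiling} does not follow from symmetry alone. Tile the plane by regular hexagons of
side $1$, and reflect across the line through a long diagonal of one tile. The fixed slice of that
tile has length $2$, while the shortest nonzero fixed translation has length $3$. The gaps appear
where the mirror runs between two tiles that it exchanges. Step A shows that this never happens
for a permutation of coordinates acting on the tiling by $\Pi_n$.

\subsection{Slices fixed by subgroups}

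We used only the partition of $[n]$ into the cycles of $\sigma$. The same proof therefore applies to
the slice fixed by any subgroup of $S_n$, with orbits in place of cycles. As noted in
\cite[Section 4.2]{ASV}, this produces no new polytopes.

\subsection{Spanning trees and parking functions}

The idea of measuring a zonotope by comparing it with a fundamental parallelotope of a lattice is
well established. Dall and Pfeifle \cite{DP} prove the matrix tree theorem in this way, and An,
Baker, Kuperberg, and Shokrieh \cite{ABKS} give a related proof by decomposing a torus. For
$\sigma=\mathrm{id}$ our argument is an instance of that idea, and $\Lambda/\Gamma$ is the sandpile
group of the complete graph. The tiling of $H$ is described, in the coordinates used here, by
Ceballos and Doolittle \cite{CD}.

The residue count in Lemma \ref{lem:index} is essentially the standard count of the solutions of a
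linear congruence. Konvalinka and Tewari \cite[Lemma 4.1]{KT} use that count to compute the
characters of certain extensions of the parking function representation. Konvalinka, Sulzgruber, and
Tewari \cite[Corollary 1.2]{KST} then show that when $g=1$, the volume of $\Pi_n^\sigma$ equals the
number of $\sigma$-fixed lattice points of a trimmed permutahedron. Their argument takes Theorem
\ref{thm:main} as an input.

\end{document}
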